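\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks
\keywords{Yamabe problem, $Q$-curvature, $\sigma_2$-curvature}

\begin{document}
\title{Positive Yamabe invariant and mixed $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed manifold of dimension $n\ge5$ with positive Yamabe invariant, we consider the curvatures $Q^t=Q+(t-4)\sigma_2(A)$ for all $t>0$. Let $\cY_t$ be the infimum of the normalized total $Q^t$-curvature over conformal metrics of positive scalar curvature. We prove that if $\cY_t>0$, then $\cY_t$ is attained by a smooth metric with $R>0$ and constant $Q^t>0$. The case $t=4$ is the theorem of Gursky--Hang--Lin and M.~Li. Conversely, $R>0$ and $Q^t>0$ imply $\cY_t>0$, except exactly when $n=5$ and $t<3/4$. We also treat the cases $\cY_t=0$ and $\cY_t<0$.
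\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a smooth, closed, connected Riemannian manifold with $n\ge5$. The model for this paper is the Yamabe problem. The invariant
$$Y(M,[g])=\inf_{\tilde g\in[g]}\Vol_{\tilde g}(M)^{-\frac{n-2}{n}}\int_MR_{\tilde g}\,\ud\mu_{\tilde g}$$
is positive exactly when $[g]$ contains a metric of positive scalar curvature. By the work of Yamabe, Trudinger, Aubin and Schoen, it is always attained, and $Y(M,[g])<Y(\ms^n)$ unless $M$ is conformal to the round sphere (see \cite{LP}).

At fourth order, put
$$J_g=\frac{R_g}{2(n-1)},\qquad A_g=\frac{\Ric_g-J_gg}{n-2},\qquad \sigma_2(A_g)=\frac12\big(J_g^2-|A_g|^2\big).$$
Branson's $Q$-curvature is the member $t=4$ of the family
\begin{equation}\label{Qt}
Q^t_g:=-\Delta_gJ_g+\frac{n-4}{2}J_g^2+t\,\sigma_2(A_g)=Q_g+(t-4)\sigma_2(A_g).
\end{equation}
This is the mixed curvature $I_{t-4}$ of \cite{Case,LW,Wu}, where its rigidity in Einstein conformal classes is studied. When $Y(M,[g])>0$, define
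$$\cY_t(M,[g]):=\inf_{\tilde g\in[g],\ R_{\tilde g}>0}\Vol_{\tilde g}(M)^{-\frac{n-4}{n}}\int_MQ^t_{\tilde g}\,\ud\mu_{\tilde g}.$$
Thus $\frac{n-4}{2}\cY_4$ is the invariant $Y_4^*$ of Gursky, Hang and Lin \cite{GHL}.

For $t=4$ the picture is now complete. Gursky and Malchiodi \cite{GM} showed that $R>0$ and $Q>0$ imply the positivity of the Paneitz operator and the existence of a conformal metric of constant $Q$-curvature; see also \cite{HY2}. That $Y>0$ and $Y_4^*>0$ yield a metric with $R>0$ and $Q>0$ was proved in \cite{GHL} for $n\ge6$, and by Li \cite{Li} for all $n\ge5$. Hang \cite{Hang} then settled the zero and negative cases. The limit $t=\infty$ is the $\sigma_2$-curvature, for which the corresponding results are due to Ge, Lin and Wang \cite{GLW} and to Ge, Wang and Wei \cite{GWW2}. In dimension four, Chang, Gursky and Yang \cite{CGY} used the family \eqref{Qt} to pass from $Q$ to $\sigma_2$.

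For $n\ge5$ and other values of $t$, the closest work we know is the continuity method of \cite{GHL}. It runs through $0<t\le4$, for $n\ge6$, with a nonconstant right-hand side. Its estimates use the sign of $4-t$. The arguments of \cite{Li,Hang} use the linearity of the Paneitz operator, which is special to $t=4$. Our first result covers every $t>0$ and every $n\ge5$, and gives a metric of constant curvature.

\begin{theorem}\label{thm1}
Let $n\ge5$ and $t>0$. Suppose that $Y(M,[g])>0$ and $\cY_t(M,[g])>0$. Then $\cY_t(M,[g])$ is attained by a smooth metric $\tilde g\in[g]$ with
$$R_{\tilde g}>0,\qquad Q^t_{\tilde g}\equiv\mathrm{const}>0.$$
Moreover, $\cY_t(M,[g])<\cY_t(\ms^n)$ unless $M$ is conformal to the round sphere.
\end{theorem}

The sign of $\cY_t$ is governed by one conformal invariant.

\begin{theorem}\label{thm2}
Let $n\ge5$ and $Y(M,[g])>0$. There is $t_*\in(0,\infty]$ with the following properties.
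\begin{enumerate}
\item $\cY_t>0$ for $0<t<t_*$.
\item If $t_*<\infty$, then $\cY_{t_*}=0$, and some smooth $g_*\in[g]$ has $R_{g_*}>0$ and $Q^{t_*}_{g_*}\equiv0$.
\item If $t>t_*$, then $\cY_t<0$, and some smooth $\tilde g\in[g]$ has $R_{\tilde g}>0$ and $Q^t_{\tilde g}=-J_{\tilde g}$.
\end{enumerate}
\end{theorem}

Next we find the exact range in which the converse of Theorem \ref{thm1} holds.

\begin{theorem}\label{thm3}
Assume that
\begin{equation}\label{range}
n\ge6\ \text{ and }\ t>0,\qquad\text{or}\qquad n=5\ \text{ and }\ t\ge\tfrac34 .
\end{equation}
If $R_g>0$ and $Q^t_g\ge0$, then either $\cY_t(M,[g])>0$, or $t=t_*$ and $g$ is a constant multiple of $g_*$.

For every $t\in(0,\frac34)$ there is a closed five-manifold with $R_g>0$, $Q^t_g>0$ and $\cY_t(M,[g])<0$.
\end{theorem}

The number $3/4$ is where the coefficient that obstructs the method of \cite[Lemma 2.1]{GHL} in dimension five changes sign. So that obstruction is a real one. Together, the three theorems extend Hang's trichotomy from $t=4$ to the whole range \eqref{range}.

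\begin{corollary}\label{cor}
Assume \eqref{range} and $Y(M,[g])>0$. Then $\cY_t$ is positive, zero or negative if and only if $[g]$ contains a metric with $R>0$ and, respectively, $Q^t>0$, $Q^t\equiv0$ or $Q^t<0$.
\end{corollary}

We minimize directly under the constraint $R\ge0$, and the main difficulty is regularity. Hang and Yang \cite{HY1} tested the Paneitz operator against a kernel of size $r^{4-n}$. We multiply this kernel by a power of the conformal factor. For a suitable power, depending on $t$, the nonlinear terms combine into a positive form. The idea of extracting a sign from a quadratic nonlinearity with such a kernel is familiar from the work of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} on the stationary Navier--Stokes equations.

Section \ref{s2} contains the basic identities and a comparison inequality. Section \ref{s3} proves regularity, and Section \ref{s4} studies constrained minimizers. The theorems are proved in Section \ref{s5}.

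\section{The positivity argument of Gursky--Malchiodi revisited}\label{s2}

Put $N=n-4$ and $\tau=t/4$. Unmarked quantities and integrals refer to $g$. The tensor $T=Jg-A$ is divergence free. For $\tilde g=e^{2w}g$, write
$$q=|\nabla w|^2,\qquad \delta=-\Delta w-\tfrac{N+2}{2}q,\qquad s=J+\delta=e^{2w}J_{\tilde g}.$$
We have $A_{\tilde g}=A+K$ with $K=-\nabla^2w+\ud w\otimes \ud w-\frac q2g$. Set
$$\tilde\sigma=e^{4w}\sigma_2(A_{\tilde g})=\tfrac12\big(s^2-|A+K|^2\big),\qquad \Phi=e^{4w}Q^t_{\tilde g}.$$
Given a parameter $b$, we always write
$$\beta=\tfrac N2+b,\qquad m=\tfrac N2-b,\qquad c_1=m(b+1)-\tau(m-2b),\qquad \av f=\int_Me^{\beta w}f .$$
We also abbreviate $A_w=A(\nabla w,\nabla w)$ and $w_\eta=\nabla w\cdot\nabla\eta$.

For $t>4$, the quantity $c_1$ is negative at $b=0$ and positive at $b=N/6$. We fix $b_t\in(0,N/6)$ at which $c_1=0$.

\begin{lemma}\label{ident}
For smooth $w$ and $\eta$,
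\begin{align}
\av{\eta\Phi}&=\av{\eta\big[bs^2+mJs+m(b+1)sq+t\tilde\sigma\big]-2(b+1)sw_\eta-s\Delta\eta},\label{i1}\\
2\av{\eta\tilde\sigma}&=\av{\eta\big[(b-\tfrac m2)\delta q+\tfrac{b(1+m)}2q^2+2bT(\nabla w,\nabla w)+2\sigma_2(A)\big]}\label{i2}\\
&\quad+\av{\nabla^2\eta(\nabla w,\nabla w)-q\Delta\eta-(1+\tfrac\beta2)qw_\eta+2T(\nabla w,\nabla\eta)},\notag\\
0&=\av{\delta w_\eta+(1+\tfrac m2)qw_\eta-\nabla^2\eta(\nabla w,\nabla w)+\tfrac12q\Delta\eta}.\label{i3}
\end{align}
\end{lemma}

\begin{proof}
Moving $\Delta_{\tilde g}$ onto a test function $\phi$ shows that $\int\phi\,Q^t_{\tilde g}\,\ud\mu_{\tilde g}$ equals
\begin{equation}\label{B}
\mathcal B(\phi):=\int_Me^{Nw}\Big[-s\Delta\phi-(N+2)s\nabla w\cdot\nabla\phi+\big(\tfrac N2s^2+t\tilde\sigma\big)\phi\Big].
\end{equation}
Substituting $\phi=\eta e^{-mw}$ gives \eqref{i1}, with no further integration by parts.

Next, $2\tilde\sigma=2\sigma_2(A)+2T\cdot K+2\sigma_2(K)$. By Bochner's formula,
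\begin{align*}
2\sigma_2(K)={}&\nabla^i\nabla^j(w_iw_j-qg_{ij})+\Ric(\nabla w,\nabla w)\\
&+\nabla w\cdot\nabla q+(N+1)q\Delta w+\tfrac{N(N+3)}4q^2 .
\end{align*}
Integration by parts gives
\begin{align*}
\av{2\eta\,T\cdot K}&=\av{\eta\big[2(\beta+1)T(\nabla w,\nabla w)-(N+3)Jq\big]+2T(\nabla w,\nabla\eta)},\\
\av{\eta\nabla^i\nabla^j(w_iw_j-qg_{ij})}&=\av{\nabla^2\eta(\nabla w,\nabla w)-q\Delta\eta+\beta\eta\big(\tfrac12\nabla w\cdot\nabla q-q\Delta w\big)},\\
\av{\eta\nabla w\cdot\nabla q}&=-\av{\eta q\Delta w+\beta\eta q^2+qw_\eta}.
\end{align*}
Inserting $\Delta w=-\delta-\frac{N+2}2q$ and $\Ric=(N+2)A+Jg$ yields \eqref{i2}. Finally, \eqref{i3} is the divergence theorem for the field $e^{\beta w}(w_\eta\nabla w-\frac q2\nabla\eta)$.
\end{proof}

Take $\eta=1$ and use $\av{-\Delta J}=\beta\av{J\delta+(1-b)Jq}$. Then \eqref{i1} and \eqref{i2} give
\begin{equation}\label{global}
\av{\Phi-Q^t_g}=b\av{\delta^2+\tau(1+m)q^2+(N-2+t)Jq-tA_w}+c_1\av{\delta q}.
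\end{equation}

The next lemma is a nonlinear version of the positivity of the Paneitz operator. The device of dividing the curvature inequality by $J$ comes from \cite{CGY,GM}.

\begin{lemma}\label{comparison}
Assume \eqref{range}, $R_g>0$ and $Q^t_g\ge0$. Let $b=N/2$ if $t\le4$, and $b=b_t$ if $t>4$. Then $\av{\Phi}\ge\av{Q^t_g}$ for every smooth $w$, with equality only for constant $w$.
\end{lemma}

\begin{proof}
Let $\psi=e^{\beta w/2}$, $D=\nabla^2w+\frac\beta2\ud w\otimes \ud w$ and $y=\delta+(1+\frac m2)q$. Then $\nabla^2\psi=\frac\beta2\psi D$ and $\operatorname{tr}D=-y$, so Bochner's formula for $\psi$ reads
\begin{equation}\label{boch}
\av{|D|^2+(N+2)A_w+Jq}=\av{y^2}.
\end{equation}
By \eqref{global}, $\av{\Phi-Q^t_g}=b\,\mathcal P$, where
$$\mathcal P=\av{X+(N-2+t)Jq-tA_w},\qquad X=\begin{cases}\tau y^2+(1-\tau)\delta^2,&t\le4,\\ \delta^2+\tau(1+m)q^2,&t>4.\end{cases}$$

\emph{Case 1: $t\ge3$.} We claim that $X\ge\frac{t}{t+N+4}y^2$. This is clear for $t\le4$. For $t>4$, the Cauchy--Schwarz inequality gives $y^2\le\big(1+\frac{(m+2)^2}{t(m+1)}\big)X$, and $\frac{(m+2)^2}{m+1}\le m+4\le N+4$.

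The hypothesis on $Q^t_g$ says that $\frac t2|A|^2\le-\Delta J+\frac{N+t}2J^2$. Every Lipschitz function $f$ satisfies $-\int f^2\Delta J/J\le\int|\nabla f|^2$. Taking $f=|\nabla\psi|$, we obtain
$$\av{\tfrac{t|A|^2}{2J}q}\le\av{|D|^2+\tfrac{N+t}2Jq}.$$
Combine this with $(t+2)A_w\le\frac{t|A|^2}{2J}q+\frac{(t+2)^2}{2t}Jq$ and \eqref{boch}. The result is
$$(t+N+4)\av{A_w}\le\av{y^2}+\Big(\frac{N+t-2}2+\frac{(t+2)^2}{2t}\Big)\av{Jq}.$$
Therefore
$$\mathcal P\ge\frac{(N+t-2)(t+2N+8)-(t+2)^2}{2(t+N+4)}\av{Jq}\ge\frac{5t-14}{2(t+N+4)}\av{Jq}.$$

\emph{Case 2: $t\le3$ and $N\ge2$.} By \eqref{boch}, $t\av{A_w}\le\tau\av{y^2}$. Hence $\mathcal P\ge t\av{Jq}$.

\emph{Case 3: $\frac34\le t\le3$ and $N=1$.} Here $\beta=1$ and $y=\delta+q$. Integrating $\operatorname{div}(e^wq\nabla w)$ gives $2\av{D(\nabla w,\nabla w)}=\av{\delta q+\frac32q^2}$. Since $|D|^2\ge D(\nabla w,\nabla w)-\frac14q^2$, we get $\av{|D|^2}\ge\frac12\av{\delta q+q^2}$. Then \eqref{boch} gives $3\av{A_w}\le\av{\delta^2+\frac32\delta q+\frac12q^2-Jq}$, and so
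$$\mathcal P\ge\av{(1-\tfrac t3)\delta^2+\tfrac t{12}q^2+(\tfrac{4t}3-1)Jq}.$$

In each case $\mathcal P>0$ unless $q\equiv0$.
\end{proof}

\section{A nonlinear substitute for Hang--Yang's identity}\label{s3}

In Sections \ref{s3} and \ref{s4}, $t>0$ is arbitrary and the background metric has $J>0$. Put
$$u=e^{\frac N2w},\qquad v=e^{\frac{N+2}2w},\qquad \omega=e^{\frac{N-2}2w},\qquad L=-\Delta+\tfrac{N+2}2J .$$
Then $Lv=\frac{N+2}2vs$ and $\Delta u=-\frac N2u(\delta+q)$. We work in the classes
$$\cH=\{w:\ u\in H^2(M),\ \operatorname{ess\,inf}u>0\},\qquad \cK=\{w\in\cH:\ s\ge0\text{ a.e.}\}.$$
Note that $e^w\in L^n$ for $w\in\cH$. The estimate in the following lemma is that of Lions and Villani \cite{LV}.

\begin{lemma}\label{approx}
If $w\in\cH$, then $\int e^{Nw}(|\nabla^2w|^2+q^2)\le C\|u\|_{H^2}^2$. Moreover, there are smooth $w_j$, uniformly bounded below, such that $u_j\to u$ in $H^2$ and a.e., and $u_j\,\ud w_j\otimes \ud w_j\to u\,\ud w\otimes \ud w$ in $L^2$.
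\end{lemma}

\begin{proof}
Let $F=\ud u\otimes \ud u/u=\frac{N^2}4u\,\ud w\otimes\ud w$. For smooth $u$, the divergence theorem for $|\nabla u|^2\nabla u/u$ gives
\begin{equation}\label{LV}
\int_M|F|^2=\int_MF\cdot\big(2\nabla^2u+(\Delta u)g\big),
\end{equation}
so $\|F\|_2\le C\|\nabla^2u\|_2$. For general $u$, regularize by the heat semigroup. Along a subsequence, $F_j\to F$ a.e. and weakly in $L^2$. Since $F\in L^2$, the field $|\nabla u|^2\nabla u/u$ lies in $W^{1,1}$, and \eqref{LV} holds for $u$ as well. Passing to the limit in \eqref{LV} gives $\|F_j\|_2\to\|F\|_2$, hence strong convergence.
\end{proof}

In particular, \eqref{i2} and \eqref{i3} hold for $w\in\cH$ whenever $m\ge0$.

We shall meet equations $e^{4w}Q^t_{\tilde g}=\Phi$ with
\begin{equation}\label{Phi}
\Phi=\lambda e^{(p-N)w}-\kappa e^{2w}s,\qquad \lambda,\kappa\ge0,\quad N\le p\le n .
\end{equation}
A pointwise computation (the case $b=-1$ of \eqref{i1}) shows that
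\begin{equation}\label{B2}
\mathcal B(\varphi/v)=\int_M\omega\big[sL\varphi+(t\tilde\sigma-s^2)\varphi\big].
\end{equation}
Accordingly, we call $w\in\cK$ a \emph{weak solution} if
\begin{equation}\label{weak}
L(\omega s)=\omega(s^2-t\tilde\sigma+\Phi)
\end{equation}
in the sense of distributions, with $\Phi$ given by \eqref{Phi}.

Here $\omega s\in L^2$ and the right side is in $L^1$, so test functions in $H^2\cap L^\infty$ are allowed. Take $\varphi=v\eta e^{-mw}\chi(w-k)$, where $\chi$ is smooth, $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $k\to\infty$ in \eqref{B}, using Lemma \ref{approx} and dominated convergence. We conclude that \emph{weak solutions satisfy \eqref{i1} whenever $m\ge0$}.

The next lemma is the algebraic core of the paper.

\begin{lemma}\label{algebra}
For each $t>0$ there are $b\in(0,N/2)$, $\nu\ge0$ and $c_0>0$ such that
\begin{align*}
\mathcal F:={}&bS^2+S\big[c_1z+2N(b+1-\tau+\nu)\xi+2N\big]+\tau b(1+m)z^2\\
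&+N\big[2\tau b+\nu(m+2)\big]z\xi+2\nu N(N+2)\xi^2+2\tau Nz
\end{align*}
satisfies $\mathcal F\ge c_0(S+S^2+z+z^2)$ whenever $S\ge0$ and $\xi^2\le z$.
\end{lemma}

\begin{proof}
For $t>4$, take $b=b_t$ and $\nu=2\tau b/m$. Since $c_1=0$, we have $\nu=\tau-b-1$, and
$$\mathcal F=bS^2+2NS+\tau b(1+m)\Big(z+\frac{2N}m\xi\Big)^2+2\tau N\Big(z-\frac{4b^2}{m^2}\xi^2\Big).$$
The claim follows because $b<N/6$ is equivalent to $2b<m$.

For $t\le4$, take $b=\tau/4$ and $\nu=0$, and put $h=b+1-\tau>0$. Then $c_1\ge mh$, so the coefficient of $S$ is at least $2N-hN^2/m$. This is positive, since $hN=N-\frac34N\tau<N-\frac\tau2=2m$. The terms without $S$ are at least
$$\tau z\big[b(1+m)z-2Nb\sqrt z+2N\big].$$
The bracket is at least $c(1+z)$ for some $c>0$, because $Nb<2(1+m)$.
\end{proof}

For the rest of this section, $b$ is as in Lemma \ref{algebra} and $U=e^{\beta w}$. Note that $0<\beta<N$. For a point $x_0$, let $r=\operatorname{dist}(x_0,\cdot)$ and $B_\rho=B_\rho(x_0)$, and put
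$$S=r^2s,\quad z=r^2q,\quad \xi=r\partial_rw,\quad \Theta(\rho)=\int_{B_\rho}r^{-n}U\,(S+S^2+z+z^2).$$
By Lemma \ref{approx} and Fubini's theorem, $\Theta$ is finite for a.e.\ $x_0$.

\begin{lemma}\label{local}
There are $\rho_0,C>0$, depending only on $(M,g)$ and $t$, such that every weak solution satisfies, for each $\rho\le\rho_0$ and a.e.\ $x_0$,
\begin{align}
U(x_0)+\Theta(\rho/2)&\le C\int_{B_\rho}\big(r^{4-n}\Phi_++r^{2-n}+\rho^{-n}\big)U,\label{sup}\\
\Theta(\rho/2)&\le C\big(\Theta(\rho)-\Theta(\rho/2)\big)+C\int_{B_\rho}\big(r^{4-n}\Phi_++r^{2-n}\big)U.\label{hole}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard radial cutoff, equal to $1$ on $B_{\rho/2}$ and supported in $B_\rho$. We may use $\eta=\zeta^4r^{-N}\in W^{2,1}$ in \eqref{i1}--\eqref{i3} for a.e.\ $x_0$. Indeed, the average of $\eta$ over $x_0$ against any smooth function is smooth, and Fubini's theorem applies.

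Insert \eqref{i2} into \eqref{i1}, and add $2(\tau-\nu)$ times \eqref{i3}. We have $\delta=s-J$ and
$$\nabla^2r^{-N}=Nr^{2-n}\big((N+2)\ud r^2-g\big)+O(r^{4-n}),\qquad \Delta r^{-N}=-2Nr^{2-n}+O(r^{4-n}).$$
Collecting terms, we find
$$\int_M\zeta^4r^{4-n}U\Phi=\int_{B_\rho}r^{-n}U\big(\zeta^4\mathcal F+\mathcal E_1+\mathcal E_2\big).$$
The curvature error satisfies $|\mathcal E_1|\le Cr^2(1+\zeta^4S+\zeta^4z)$. The cutoff error $\mathcal E_2$ is supported in $B_\rho\setminus B_{\rho/2}$ and satisfies
$$|\mathcal E_2|\le C\zeta^3(S+z)\sqrt z+C\zeta^2(S+z).$$
For small $\rho_0$, Lemma \ref{algebra} absorbs the terms of $\mathcal E_1$ containing $S$ or $z$. The bound $|\mathcal E_2|\le C(S+S^2+z+z^2)$ then gives \eqref{hole}. Young's inequality gives $|\mathcal E_2|\le\epsilon\zeta^4(S^2+z^2)+C_\epsilon$, which proves the estimate for $\Theta(\rho/2)$ in \eqref{sup}.

Finally, pairing $\Delta U$ with a cutoff of $r^{2-n}$ gives
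$$U(x_0)\le C\int_{B_{\rho/2}}r^{2-n}|\Delta U|+C\int_{B_\rho}(r^{2-n}+\rho^{-n})U .$$
Since $|\Delta U|\le CU(1+s+q)$, this completes the proof of \eqref{sup}.
\end{proof}

Let $\cI_k$ be the integral operator with kernel $\operatorname{dist}^{k-n}$. Write $f\in\cM^\ell_a$ if $\big(\rho^{-n}\int_{B_\rho}|f|^\ell\big)^{1/\ell}\le C\rho^{-a}$ for all balls. We use Adams' theorem \cite{Adams} in the following form. If $\ell\ge1$ and $0<k<a<n/\ell$, then
\begin{equation}\label{adams}
\cI_k(\cM^\ell_a)\subset\cM^{\ell'}_{a-k}\qquad\text{for all }1\le\ell'<\frac{\ell a}{a-k}.
\end{equation}

\begin{lemma}\label{regular}
Let $w$ be a weak solution, and suppose that $p<n$ or that $w$ is bounded. Then $w$ is smooth and $R_{\tilde g}>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $w$ is bounded.} Let $p<n$. By \eqref{sup},
$$U\le C\,\cI_4\big(e^{(p-N)w}U\big)+C\,\cI_2U .$$
We know that $U\in L^{n/\beta}$, and $\beta+p-N<n$. If $U\in L^\ell$ with $\ell\ge n/\beta$, then H\"older's and Young's inequalities give $U\in L^{\ell'}$ whenever $1/\ell'>1/\ell-\min\{n-p,2\}/n$. After finitely many steps, $U\in L^\infty$.

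\emph{Step 2: Morrey decay.} Now $\Phi_+$ is bounded. We apply Widman's hole filling argument \cite{Widman}. By \eqref{hole}, $\Theta(\rho/2)\le\theta\,\Theta(\rho)+C\rho^2$ for some $\theta<1$. By \eqref{sup}, $\Theta(\rho_0/2)\le C$. Hence $\Theta(\rho)\le C\rho^{2\alpha}$ for some $\alpha\in(0,1)$, uniformly for a.e.\ $x_0$. It follows that $s\in\cM^2_{2-\alpha}$.

\emph{Step 3: bootstrap.} Suppose that $s\in\cM^2_a$ with $1<a<2$. The gradient estimate for the Green's function of $L$ gives $|\nabla v|\le C\cI_1s$, so $\nabla v\in\cM^4_{a-1}$ by \eqref{adams}. The interior $L^2$ estimate for $L$ gives $\nabla^2v\in\cM^2_a$. As $w$ is bounded,
$$f:=1+|\nabla^2w|^2+q^2\in\cM^1_{2a}.$$
Equation \eqref{weak} gives $s\le C\cI_2f$. Thus $s\in\cM^\ell_{2a-2}$ for every $\ell<a/(a-1)$, and in particular for $\ell=2$.

Passing from $a$ to $2a-2$ doubles $2-a$. So $s\in\cM^2_a$ for every $a\in(1,2)$, and therefore $s\in L^\ell$ for all $\ell<\infty$. Then $v$ and $\omega s$ belong to $W^{2,\ell}$ for all $\ell<\infty$. Schauder estimates, applied alternately to $Lv=\frac{N+2}2vs$ and to \eqref{weak}, show that $w$ is smooth.

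\emph{Step 4: positivity.} We have $J_{\tilde g}\ge0$, and the equation implies
$$-\Delta_{\tilde g}J_{\tilde g}+\big(\tfrac{N+t}2J_{\tilde g}+\kappa\big)J_{\tilde g}\ge0 .$$
Since $Y(M,[g])>0$, we have $J_{\tilde g}\not\equiv0$. The strong maximum principle gives $J_{\tilde g}>0$.
\end{proof}

\section{Minimizers under the constraint $R\ge0$}\label{s4}

For $w\in\cH$, the total curvatures are
$$E_t(w)=\int_Me^{Nw}\big(\tfrac N2s^2+t\tilde\sigma\big),\qquad \mathcal J(w)=\int_Me^{(N+2)w}s .$$
By Lemma \ref{approx}, the Yamabe inequality extends to $\cH$. Together with the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{yam}
\mathcal J(w)\ge c\|e^w\|_n^{N+2},\qquad E_0(w)\ge c\|e^w\|_n^N .
\end{equation}
Put $e_t=\frac N2(s^2+2\tau sq+\tau q^2)$. Identity \eqref{i2} with $m=0$ and $\eta=1$ gives
\begin{equation}\label{energy}
E_t(w)=\int_Me^{Nw}\big[e_t+2\tau NT(\nabla w,\nabla w)-\tau NJq+t\sigma_2(A)\big].
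\end{equation}
On $\cK$, all three terms of $e_t$ are nonnegative. Consequently
\begin{equation}\label{coercive}
E_t(w)\ge c\|u\|_{H^2}^2-C\|u\|_2^2\qquad(w\in\cK),
\end{equation}
with constants locally uniform in $t>0$.

\begin{lemma}\label{lsc}
Let $w_j\in\cK$, and suppose that $u_j\rightharpoonup u\not\equiv0$ in $H^2$. Then $u=e^{Nw/2}$ for some $w\in\cK$, and
$$E_t(w)\le\liminf E_t(w_j),\qquad \mathcal J(w)\le\liminf\mathcal J(w_j).$$
\end{lemma}

\begin{proof}
We may assume that $u_j\to u$ in $H^1$, and that $u_j$ and $\nabla u_j$ converge a.e. The Green's function of $L$ has a positive lower bound and $Lv_j\ge0$. Hence $v_j\ge c\int Lv_j\ge c'\int v_j\ge c''>0$, and so $w\in\cH$.

The functions $u_jq_j$ are bounded in $L^2$ and converge a.e., so $u_jq_j\rightharpoonup uq$. Then $u_js_j=-\frac2N\Delta u_j+Ju_j-u_jq_j\rightharpoonup us$ in $L^2$. In particular $s\ge0$.

In \eqref{energy}, the two squares in $e_t$ are weakly lower semicontinuous, and the curvature terms converge. For the remaining term and any $k>0$,
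$$\int_M(u_js_j)(u_jq_j)\ge\int_Mu_js_j\min\{u_jq_j,k\}\longrightarrow\int_Mus\min\{uq,k\}.$$
Now let $k\to\infty$. The same truncation applies to $\mathcal J=\int(us)e^{nw/2}$.
\end{proof}

The constraint $s\ge0$ produces no Lagrange multiplier.

\begin{lemma}\label{EL}
Let $w\in\cK$.
\begin{enumerate}
\item Suppose that $N\le p\le n$, that $\|e^w\|_p=1$, and that $w$ minimizes $E_t/\|e^w\|_p^N$ on $\cK$ with minimum $\lambda\ge0$. Then $w$ is a weak solution with $\Phi=\lambda e^{(p-N)w}$.
\item If $w$ minimizes $E_t+\frac N{N+2}\mathcal J$ on $\cK$, then $w$ is a weak solution with $\Phi=-e^{2w}s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in L^\infty$ satisfy $h\ge-Lv$, and let $\varphi=L^{-1}h$, which lies in $W^{2,\ell}$ for all $\ell<\infty$. For small $\epsilon\ge0$, the function $v+\epsilon\varphi$ defines an element of $\cK$. The variation of $w$ at $\epsilon=0$ is $\dot w=\frac2{N+2}\varphi/v$, and it satisfies
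$$|\dot w|\le C,\qquad |\nabla\dot w|\le C(1+|\nabla w|),\qquad |\nabla^2\dot w|\le C(1+|\nabla^2\varphi|+|\nabla^2w|+q).$$
By these bounds and Lemma \ref{approx}, we may differentiate $E_t$ under the integral sign. For smooth $w$ and $\varphi$, the derivative is $N\int\dot w\,Q^t_{\tilde g}\,\ud\mu_{\tilde g}=N\mathcal B(\dot w)$. The same formula holds in general, by approximating $w$ as in Lemma \ref{approx} and $\varphi$ in $W^{2,\ell}$.

In both cases, minimality and \eqref{B2} therefore give
$$\int_M(\omega s\,h+G\varphi)\ge0,\qquad G:=\omega(t\tilde\sigma-s^2-\Phi)\in L^1 .$$
Put $Z=L^{-1}G$ and $\Psi=\omega s+Z$, so that $\int\Psi h\ge0$. Taking $h\ge0$ shows that $\Psi\ge0$. Taking $h=-\min\{Lv,1\}$ then shows that $\Psi=0$ a.e.\ on $\{s>0\}$. Hence $\Psi=Z_+$, and $s=0$ a.e.\ on $\{Z>0\}$.

Where $s=0$, we have $\tilde\sigma\le0$ and $\Phi\ge0$, so $G\le0$. Kato's inequality now gives $LZ_+\le1_{\{Z>0\}}G\le0$. Integrating, we get $\int JZ_+\le0$. Thus $\Psi=0$, which is \eqref{weak}.
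\end{proof}

\section{Proofs and further discussion}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose the background metric with $J>0$, and define
$$t_*=\sup\{t\ge0:\ E_t\ge0\text{ on }\cK\}.$$
The functional $E_t$ is affine in $t$. By \eqref{i2} with $m=0$, we have $\int e^{Nw}\tilde\sigma\ge-C\|u\|_2^2$ on $\cK$. With \eqref{yam}, this shows that $t_*>0$.

(1) If $t<t_*$, choose $t'\in(t,t_*)$. Then
\begin{equation}\label{pos}
E_t=\tfrac t{t'}E_{t'}+\big(1-\tfrac t{t'}\big)E_0\ge c\|e^w\|_n^N\qquad\text{on }\cK ,
\end{equation}
so $\cY_t>0$.

(2) Take $t_j\downarrow t_*$ and $w_j\in\cK$ with $E_{t_j}(w_j)<0$ and $\|u_j\|_2=1$. By \eqref{coercive}, $u_j$ is bounded in $H^2$, and so $E_{t_j}(w_j)-E_{t_*}(w_j)\to0$. Lemma \ref{lsc} gives $w_*\in\cK$ with $E_{t_*}(w_*)\le0$. Since $E_{t_*}\ge0$ on $\cK$, the function $w_*$ is a minimizer with minimum zero. Apply Lemmas \ref{EL} and \ref{regular} with $p=N$ and $\lambda=0$. They show that $g_*=e^{2w_*}g$ is smooth, with $R_{g_*}>0$ and $Q^{t_*}_{g_*}\equiv0$. In particular $\cY_{t_*}=0$.

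(3) For $t>t_*$ we have $E_t(w_*)=(1-t/t_*)E_0(w_*)<0$, so $\cY_t<0$. The functional $E_t+\frac N{N+2}\mathcal J$ is negative at $w_*-k$ for large constants $k$. By \eqref{yam} and \eqref{coercive}, it is at least
$$c\|u\|_{H^2}^2-C\|u\|_2^2+c\|u\|_2^{2(N+2)/N}.$$
A minimizing sequence is therefore bounded in $H^2$ and bounded away from zero in $L^2$. Lemma \ref{lsc} provides a minimizer, and Lemmas \ref{EL} and \ref{regular} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm2}, $t<t_*$, so \eqref{pos} holds. Choose the background metric with $J>0$ and unit volume.

\emph{Step 1: subcritical minimizers.} For $N<p<n$, let $\lambda_p=\inf_\cK E_t/\|e^w\|_p^N>0$. The embedding $H^2\subset L^{2p/N}$ is compact. By \eqref{coercive} and Lemmas \ref{lsc}, \ref{EL} and \ref{regular}, $\lambda_p$ is attained by a smooth $w_p$ with $s>0$, $\|e^{w_p}\|_p=1$ and $\Phi=\lambda_pe^{(p-N)w_p}$. H\"older's inequality gives $\lambda_p\ge\cY_t$. Testing with a fixed $w\in\cK$ and letting $p\to n$, we obtain
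\begin{equation}\label{relax}
\lim_{p\to n}\lambda_p=\inf_\cK\frac{E_t(w)}{\|e^w\|_n^N}=\cY_t .
\end{equation}

\emph{Step 2: comparison with the sphere.} We use the sharp $\sigma_2$ inequality of Guan--Viaclovsky--Wang and Ge--Wang; see \cite[(2.1)]{FP}. It states that for $n\ge5$, the round metric minimizes $\Vol^{-N/n}\int\sigma_2$ among conformal metrics on $\ms^n$ with $R>0$. The round metric also minimizes $\Vol^{-N/n}\int J^2$, by the Cauchy--Schwarz and Yamabe inequalities. So it attains $\cY_t(\ms^n)$, and
$$\cY_t(\ms^n)=\Lambda\,Y(\ms^n)^2,\qquad \Lambda=\frac1{4(n-1)^2}\Big(\frac N2+\frac{t(n-1)}{2n}\Big).$$
We may now assume that $M$ is not conformal to $\ms^n$. As in \cite{GWW1}, we use a Yamabe metric as a test metric. Since $\sigma_2\le\frac{n-1}{2n}J^2$, the theorem of Aubin and Schoen gives
\begin{equation}\label{strict}
\cY_t(M,[g])\le\Lambda\,Y(M,[g])^2<\cY_t(\ms^n).
\end{equation}

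\emph{Step 3: no blow-up.} Suppose that $\max w_p=w_p(x_p)\to\infty$ along a sequence $p\to n$. Put $\epsilon_p=e^{-(p-N)w_p(x_p)/4}$. In normal coordinates at $x_p$, the metrics $\epsilon_p^{-2}g$ converge smoothly to the Euclidean metric on compact sets. With respect to these metrics, $\hat w_p=w_p-w_p(x_p)\le0$ satisfies
$$\Phi=\lambda_pe^{(p-N)\hat w_p},\qquad \int e^{p\hat w_p}=e^{N(p-n)w_p(x_p)/4}\le1 .$$
For smooth solutions, \eqref{sup} holds at every point, by continuity. Applied at $x_p$ with radius $\rho\epsilon_p$, it becomes
$$1\le C\rho^4+C\rho^2\epsilon_p^2+C\rho^{-n}\int_{B_\rho}e^{\beta\hat w_p}.$$
Fixing a small $\rho$, we see that $\hat w_p$ does not tend to $-\infty$ in measure on $B_\rho$.

Now use \eqref{i1} and \eqref{i2} with $m=0$ and $\eta=\zeta^4$, where $\zeta$ is a cutoff equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. The background curvature tends to zero. For any $\rho>0$ and $\epsilon\in(0,1)$, Young's inequality gives
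\begin{equation}\label{cacc}
(1-\epsilon)\int_{B_\rho}e^{N\hat w_p}e_t\le\lambda_p\int_{B_{2\rho}}e^{p\hat w_p}+C_\epsilon\rho^{-4}\int_{B_{2\rho}\setminus B_\rho}e^{N\hat w_p}+o(1).
\end{equation}
So a subsequence of $e^{N\hat w_p/2}$ converges weakly in $H^2_{\rm loc}(\R^n)$ to some $\hat u=e^{N\hat w/2}\not\equiv0$. The function $\hat u^{(N+2)/N}$ is superharmonic, hence at least $c(1+|x|)^{2-n}$. Also $V:=\int_{\R^n}e^{n\hat w}\in(0,1]$.

The argument of Lemma \ref{lsc} applies locally. It gives $s\ge0$ for $\hat w$ and allows us to pass to the limit in \eqref{cacc}. By H\"older's inequality,
$$\rho^{-4}\int_{B_{2\rho}\setminus B_\rho}e^{N\hat w}\le C\Big(\int_{\R^n\setminus B_\rho}e^{n\hat w}\Big)^{N/n}\to0\qquad\text{as }\rho\to\infty .$$
Letting $\rho\to\infty$ and then $\epsilon\to0$, we obtain $\int_{\R^n}e^{N\hat w}e_t\le\cY_t(M,[g])\,V$.

In particular $\Delta\hat u\in L^2$ and $\hat u\in L^{2n/N}$, so $\hat u\in D^{2,2}(\R^n)$. Under stereographic projection, $e^{2\hat w}|\ud x|^2$ therefore corresponds to an element of the class $\cK$ on $\ms^n$. Its volume is $V$. Its energy is
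$$\int_{\R^n}e^{N\hat w}\big(\tfrac N2s^2+t\tilde\sigma\big)=\int_{\R^n}e^{N\hat w}e_t,$$
by \eqref{i2} with the same cutoffs. Applying \eqref{relax} on $\ms^n$ gives $\cY_t(\ms^n)V^{N/n}\le\cY_t(M,[g])V$. Since $V\le1$, this contradicts \eqref{strict}.

\emph{Step 4: conclusion.} Thus $w_p$ is uniformly bounded above as $p\to n$. By \eqref{coercive}, Lemma \ref{lsc} and dominated convergence, a subsequence converges to a bounded $w\in\cK$ with $\|e^w\|_n=1$ and $E_t(w)\le\cY_t$. By \eqref{relax}, $w$ is a minimizer. Lemmas \ref{EL} and \ref{regular} show that $\tilde g=e^{2w}g$ is smooth, with $R_{\tilde g}>0$ and $Q^t_{\tilde g}\equiv\cY_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume \eqref{range}, $R_g>0$ and $Q^t_g\ge0$. If $t<t_*$, then $\cY_t>0$. Otherwise write $g_*=e^{2w}g$, and note that $Q^t_{g_*}=(1-t/t_*)Q^0_{g_*}$. Take $b$ as in Lemma \ref{comparison}, so that $b>0$ and $m\ge0$. That lemma, and \eqref{i1} for $Q^0$ with $\eta=1$, give
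$$0\le\av{Q^t_g}\le\av{e^{4w}Q^t_{g_*}}=\Big(1-\frac t{t_*}\Big)\av{bs^2+mJs+m(b+1)sq}\le0 .$$
Hence $t=t_*$ and $w$ is constant.

Now let $0<t<\frac34$. Consider $M=(\R/2\pi\ell\mathbb Z)\times\ms^2\times\Sigma$ with the product metric, where $\Sigma$ is a closed surface of constant curvature $-k$ and $0<k<1$. Then
$$J=\frac{1-k}4>0,\qquad Q^t=\frac{1+t}2J^2-\frac t{18}\big(2+2k^2-11J^2\big).$$
This expression for $Q^t$ equals $(3-4t)/96>0$ at $k=0$ and is negative at $k=1$. Let $k_0\in(0,1)$ be its first zero.

Take $k=k_0$ and $w=\epsilon\phi$, where $\phi=\cos(x/\ell)$ and $x$ is the coordinate on the circle. Since $A(\partial_x,\partial_x)=-J/3$, formula \eqref{global} with $m=0$ gives
$$E_t(w)=\frac{\epsilon^2}2\Big(\ell^{-2}-\big(1-\tfrac{4t}3\big)J\Big)\int_M|\nabla\phi|^2+O(\epsilon^3).$$
Fix $\ell$ large and then $\epsilon$ small, so that $E_t(w)<0$ and $e^{2w}g$ has positive scalar curvature. Both properties persist when $k$ is slightly smaller than $k_0$. For such $k$ we have $R_g>0$, $Q^t_g>0$ and $\cY_t<0$.
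\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Existence in the three cases is given by Theorems \ref{thm1} and \ref{thm2}. Conversely, consider a metric with $R>0$. If $Q^t<0$, then $\cY_t<0$ by definition. If $Q^t>0$, then $\cY_t>0$ by Theorem \ref{thm3}. If $Q^t\equiv0$, then $\cY_t\le0$, and Theorem \ref{thm3} gives $t=t_*$, so $\cY_t=0$.
\end{proof}

We end with three remarks.

First, Theorem \ref{thm2} solves an extremal problem for the Schouten tensor. If $t_*<\infty$, then every $\tilde g\in[g]$ with $R_{\tilde g}\ge0$ satisfies
$$\int_M|A_{\tilde g}|^2\,\ud\mu_{\tilde g}\le\Big(1+\frac{n-4}{t_*}\Big)\int_MJ_{\tilde g}^2\,\ud\mu_{\tilde g},$$
and equality holds for $g_*$. When $(n,t_*)$ satisfies \eqref{range}, Lemma \ref{EL} and Theorem \ref{thm3} show that $g_*$ is the only extremal metric up to scaling.

Second, for $n\ge6$ every $t>0$ occurs as $t_*$. On $\ms^{n-2}\times\Sigma$, with $\Sigma$ of curvature $-k$, we have $\sigma_2>0$ for small $k$, and $\sigma_2<0$ at the value of $k$ where $J=0$. So some product metric has $R>0$ and $Q^t\equiv0$, and Theorem \ref{thm3} gives $t_*=t$. In dimension five, $\ms^3\times\mathbb T^2$ has $Q^t=(27-4t)/96$, so $t_*=27/4$.

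Third, Li \cite{Li} also proved that $Y>0$, $Q\ge0$ and $Q\not\equiv0$ force $R>0$. We do not claim an analogue of this statement for general $t$, and this is why $R_g>0$ is assumed in Theorem \ref{thm3}.

\begin{thebibliography}{99}
\bibitem{Adams} D. R. Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975), 765--778.
\bibitem{Case} J. S. Case, \emph{The Obata--V\'etois argument and its applications}, J. Reine Angew. Math. (2024); arXiv:2309.12431.
\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002), 709--787.
\bibitem{FP} R. L. Frank and J. W. Peteranderl, \emph{The sharp $\sigma_2$-curvature inequality on the sphere in quantitative form}, arXiv:2412.12819.
\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, \emph{On the regularity of the stationary Navier--Stokes equations}, Ann. Scuola Norm. Sup. Pisa 21 (1994), 63--95.
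\bibitem{GLW} Y. Ge, C.-S. Lin and G. Wang, \emph{On the $\sigma_2$-scalar curvature}, J. Differential Geom. 84 (2010), 45--86.
\bibitem{GWW1} Y. Ge, G. Wang and W. Wei, \emph{A Yamabe problem for the quotient between the $Q$ curvature and the scalar curvature}, arXiv:2603.15074.
\bibitem{GWW2} Y. Ge, G. Wang and W. Wei, \emph{The $\sigma_k$-Yamabe problem revisited}, arXiv:2605.05414.
\bibitem{GHL} M. J. Gursky, F. Hang and Y.-J. Lin, \emph{Riemannian manifolds with positive Yamabe invariant and Paneitz operator}, Int. Math. Res. Not. (2016), 1348--1367.
\bibitem{GM} M. J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137--2173.
\bibitem{Hang} F. Hang, \emph{A remark on the fourth order $Q$ curvature on manifolds with dimension at least 5}, arXiv:2608.30073.
\bibitem{HY1} F. Hang and P. C. Yang, \emph{Sign of Green's function of Paneitz operators and the $Q$ curvature}, Int. Math. Res. Not. (2015), 9775--9791.
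\bibitem{HY2} F. Hang and P. C. Yang, \emph{$Q$-curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. 69 (2016), 1452--1491.
\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.
\bibitem{Li} M. Li, \emph{On the positivity of Yamabe invariant and Paneitz operator}, arXiv:2608.09279.
\bibitem{LW} M. Li and J. Wei, \emph{A remark on Case--Gursky--V\'etois identity and its applications}, arXiv:2410.09393.
\bibitem{LV} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris 321 (1995), 1537--1541.
\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
\bibitem{Wu} W. Wu, \emph{A sharp threshold for mixed $Q$-curvature rigidity}, arXiv:2609.10527.
\end{thebibliography}
\end{document}
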